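\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,proof}

\spnewtheorem{thm}[theorem]{Theorem}{\bfseries}{\itshape}
\spnewtheorem{lem}[theorem]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{prop}[theorem]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{cor}[theorem]{Corollary}{\bfseries}{\itshape}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}

\newcommand{\IF}{\ensuremath{\mathbf{IF}}}
\newcommand{\HIF}{\ensuremath{\mathbf{HIF}}}
\newcommand{\HIFs}{\ensuremath{\mathbf{HIF}^*}}
\newcommand{\ttr}{\ensuremath{\mathit{tt}}}
\newcommand{\cm}{\ensuremath{\mathit{cm}}}
\newcommand{\rl}[1]{\ensuremath{({#1}{\vdash})}}
\newcommand{\rr}[1]{\ensuremath{({\vdash}{#1})}}
\let\seq\vdash
\let\impl\supset
\let\emp\varnothing

\title{The Complexity of Density Elimination in Intuitionistic Fuzzy Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Complexity of Density Elimination}
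\institute{}

\begin{document}
\maketitle

\begin{abstract}
Baaz and Zach showed that the Takeuti-Titani density rule can be
eliminated from the hypersequent calculus for first-order G\"odel
logic, and left the complexity of the elimination open. It is
determined here. A cut-free derivation of size $N$ with $e$ left
existential inferences can be turned into one of size $N^{O(1)}2^e$
which uses neither density, nor cut, nor any additional rule. The
factor $2^e$ cannot be lowered, and the worst-case cost is
$2^{\Theta(N)}$. If cuts are allowed, density can be eliminated from a
tree-like derivation using polynomially many inferences. A polynomial
bound on the number of symbols in this case would imply that Frege
systems simulate extended Frege systems.
\end{abstract}

\section{Introduction}

Intuitionistic fuzzy logic \IF{} is the first-order G\"odel logic with
truth values in $[0,1]$. Its axiomatization by Takeuti and Titani
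\cite{TT} contains a rule which says that there is a third truth value
between any two. In hypersequent notation this \emph{density rule} is
\[
\infer[\ttr]{G \mid \Phi,\Psi \seq \Sigma}
{G \mid \Phi \seq p \mid p,\Psi \seq \Sigma}
\]
where $p$ is a propositional variable not occurring in the conclusion.
The completeness theorems of Horn \cite{Horn} and Takano \cite{Takano}
show that the rule is redundant, and Takano asked for a syntactic way
of removing it. Baaz and Zach \cite{BZ} found one for a calculus \HIF{}
which extends Avron's propositional calculus \cite{Avron}. Their
procedure starts from a cut-free derivation and removes one application
of the rule at a time. It either introduces cuts or needs two
additional rules. They left its complexity open.

Density elimination has since become a general method for proving
standard completeness. Metcalfe and Montagna \cite{MM} applied it to
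substructural logics, and Ciabattoni and Metcalfe \cite{CM} gave a
procedure by substitutions for a wide class of first-order calculi.
Baldi and Terui \cite{BT} developed an algebraic counterpart, and Wang
\cite{Wang} has recently treated involutive uninorm logic. This work
concerns the range of logics for which elimination is possible. As
Gerasimov \cite[Sect.~6]{Ger} points out, the effect on the complexity
of proofs had not been studied for any density elimination argument,
and we know of no later study. For \HIF, the procedures of
\cite{BZ,CM} apply to a derivation with cuts only after cut
elimination, for which the bounds are non-elementary \cite{BC}.

We determine the cost of density elimination for \IF. For cut-free
derivations it is exponential, and a single rule is responsible: the
size is multiplied by a polynomial and by a factor of 2 for each left
existential inference (Theorem~\ref{upper}). In particular, it is
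polynomial for propositional derivations. No procedure can do with a
smaller factor, even if it may introduce quantifier-free cuts
(Theorem~\ref{lower}). With arbitrary cuts the speed-up disappears:
polynomially many inferences suffice, however often the density rule
is nested and wherever its eigenvariables occur in cut formulas
(Theorem~\ref{cuts}).

These bounds allow a hypersequent to be used more than once. If
cut-free derivations must be trees, we obtain the bounds
$2^{\Omega(N)}$ and $2^{O(N\log N)}$ for derivations of size $N$. We
have not closed this logarithmic gap in the exponent.

\section{Hypersequents and the Size of Derivations}

We use a first-order language with function symbols and propositional
variables. Free and bound variables are distinguished, and formulas are
identified up to renaming of bound variables. In an interpretation,
formulas take values in $[0,1]$, and $\land,\lor,\forall,\exists$ are
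minimum, maximum, infimum and supremum. The value of $A\impl B$ is $1$
if $A\le B$, and that of $B$ otherwise. The value of $\neg A$ is $1$ if
$A=0$, and $0$ otherwise.

A \emph{sequent} $\Gamma\seq\Delta$ has a finite multiset of formulas
as antecedent and at most one formula as succedent. We write $\emp$ for
the empty succedent. The sequent \emph{fails} if $\min\Gamma>\Delta$,
where the empty antecedent counts as $1$ and $\emp$ as $0$. A
\emph{hypersequent} is a finite multiset of sequents, its
\emph{components}. It fails if all of them fail.

The calculus \HIF{} of \cite{BZ} has the axioms $A\seq A$, internal
weakening on both sides, internal contraction, external weakening and
contraction, the rule (\ttr), and the following rules. In each of them
a common side hypersequent $G$ may be added to the premises and the
conclusion.
\[
\begin{array}{c}
\infer{\neg A,\Gamma\seq}{\Gamma\seq A}\qquad
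\infer{\Gamma\seq\neg A}{A,\Gamma\seq}\qquad
\infer{A\impl B,\Gamma_1,\Gamma_2\seq\Delta}
  {\Gamma_1\seq A & B,\Gamma_2\seq\Delta}\qquad
\infer{\Gamma\seq A\impl B}{A,\Gamma\seq B}\\[1.5ex]
\infer{A_1\land A_2,\Gamma\seq\Delta}{A_i,\Gamma\seq\Delta}\quad
\infer{\Gamma\seq A\land B}{\Gamma\seq A & \Gamma\seq B}\quad
\infer{A\lor B,\Gamma\seq\Delta}{A,\Gamma\seq\Delta & B,\Gamma\seq\Delta}\quad
\infer{\Gamma\seq A_1\lor A_2}{\Gamma\seq A_i}\\[1.5ex]
\infer{\forall xA(x),\Gamma\seq\Delta}{A(t),\Gamma\seq\Delta}\qquad
\infer{\Gamma\seq\forall xA(x)}{\Gamma\seq A(a)}\qquad
\infer{\exists xA(x),\Gamma\seq\Delta}{A(a),\Gamma\seq\Delta}\qquad
\infer{\Gamma\seq\exists xA(x)}{\Gamma\seq A(t)}\\[1.5ex]
\infer[\mathit{cut}]{\Gamma,\Pi\seq\Delta}{\Gamma\seq A & A,\Pi\seq\Delta}\qquad
\infer[\cm]{\Theta_1,\Theta_2'\seq\Xi_1\mid\Theta_1',\Theta_2\seq\Xi_2}
  {\Theta_1,\Theta_1'\seq\Xi_1 & \Theta_2,\Theta_2'\seq\Xi_2}
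\end{array}
\]
The eigenvariable $a$ of \rr\forall{} and \rl\exists{} must not occur
in the conclusion. \HIFs{} is \HIF{} without (\ttr). It derives all
valid formulas, since it simulates Horn's complete system
\cite[Sect.~3]{BZ}.

\begin{defn}
A \emph{derivation} is a sequence of hypersequents, its \emph{lines},
each of which is an axiom or is inferred from earlier lines. Every line
but the last is used as a premise, and the eigenvariables of (\ttr) do
not occur in the last line. The derivation is \emph{tree-like} if no
line is used twice. Its \emph{size} is the total number of occurrences
of sequents and formulas in its lines.
\end{defn}

Thus a formula contributes 1 to the size. We say so explicitly when we
count symbols. With cuts, an \HIFs-derivation can be made tree-like at a
cost polynomial in its size and number of free variables, and with
polynomially many symbols. As for Frege systems \cite{Kra}, one derives
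in turn the conjunctions of the universal closures of the first $i$
lines, read as formulas.

\section{Elimination from Cut-free Derivations}

\begin{thm}\label{upper}
Let $\delta$ be a cut-free \HIF-derivation of $H_0$ of size $N$ with
$e$ applications of \rl\exists. Then $H_0$ has a cut-free
\HIFs-derivation of size $N^{O(1)}2^e$, and a tree-like one of size
$2^{O(N\log N)}$.
\end{thm}

As in \cite{BZ}, we connect the formulas to the left of an
eigenvariable directly with those to its right. We do so for all
eigenvariables at once, so that no derivation is transformed twice. The
theorem will follow from two lemmas.

Call a hypersequent \emph{reduced} if its antecedents are sets, its
succedents are distinct, and $\emp$ is one of them. We regard a reduced
$K$ as given by its succedents and by the pairs $(A,\Delta)$ such that
$A$ is in the antecedent of $\Delta$. If $K\subseteq K'$ in this sense,
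then $K'$ follows from $K$ by weakenings. For a set $T$ of succedents,
$K+\Gamma\times T$ results from adding $\Gamma$ to the antecedent of
each $\Delta\in T$, creating the component if it is missing.

\begin{lem}\label{derived}
Let $K$ be reduced with $m$ components, and let $T,T'$ be sets of its
succedents. The following are derivable without cut and (\ttr).
\begin{enumerate}
\item[(a)] $G\mid K\mid\Gamma\seq\Delta$ from
$G\mid(K+\Gamma\times\{\Delta,\emp\})$.
\item[(b)] $K$ from $K+\Gamma'\times T$ and $K+\Gamma\times T'$, if $K$
contains $\Gamma\times T$ and $\Gamma'\times T'$.
\item[(c)] $K$ from $K+\{F^0\}\times T$ and $K+\{F^1\}\times T$, if $K$
contains $\{F\}\times T$. Here either $F$ is $F^0\lor F^1$, or
$F,F^0,F^1$ are $\exists xA(x),A(a),A(a')$ with distinct $a,a'$ not
occurring in $K$.
\end{enumerate}
The derivations have polynomial size. Unfolded into trees, they have
polynomial height and at most $4$, $4^m$ and $(m+1)!$ leaves,
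respectively.
\end{lem}

\begin{proof}
(a) A component $\Lambda,\Gamma\seq\Delta$ can be split into
$\Lambda\seq\Delta\mid\Gamma\seq\Delta$ by (\cm) with two equal
premises, followed by contractions. Split off $\Gamma\seq\Delta$, if
necessary, and $\Gamma\seq\emp$. Weaken the second to the first and
contract.

(b) Let $T=\{\Delta_1,\dots,\Delta_r\}$,
$T'=\{\Delta'_1,\dots,\Delta'_s\}$, and
\[
K_{i,j}=K+\Gamma'\times\{\Delta_1,\dots,\Delta_i\}
         +\Gamma\times\{\Delta'_1,\dots,\Delta'_j\}.
\]
The $K_{r,j}$ and $K_{i,s}$ are weakenings of the premises. For $i<r$
and $j<s$, let $\Lambda\seq\Delta_{i+1}$ and $\Lambda'\seq\Delta'_{j+1}$
be the components of $K_{i,j}$ with these succedents. If they coincide,
then $K_{i,j}=K_{i+1,j}$. Otherwise consider
\[
\infer[\cm]{K_{i,j}\mid\Lambda,\Gamma\seq\Delta_{i+1}\mid
            \Gamma',\Lambda'\seq\Delta'_{j+1}}
{K_{i,j}\mid\Lambda,\Gamma'\seq\Delta_{i+1} &
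 K_{i,j}\mid\Lambda',\Gamma\seq\Delta'_{j+1}}
\]
The premises are weakenings of $K_{i+1,j}$ and $K_{i,j+1}$. The
conclusion contracts to $K_{i,j}$, because $\Gamma\subseteq\Lambda$ and
$\Gamma'\subseteq\Lambda'$. We reach $K_{0,0}=K$, and the unfolded tree
has at most $\binom{r+s}{r}$ leaves.

(c) Let $T_i=\{\Delta_1,\dots,\Delta_i\}$ and
$K^\varepsilon_i=K+\{F^\varepsilon\}\times T_i$ for $\varepsilon=0,1$.
We derive $K^\varepsilon_i$ from $K^0_{i+1}$ and $K^1_{i+1}$. Put
\[
L=K^\varepsilon_i+\{F^{1-\varepsilon}\}\times\{\Delta_{i+1}\}.
\]
By (b), $L$ follows from $L+\{F^{1-\varepsilon}\}\times T_i$ and
$L+\{F^\varepsilon\}\times\{\Delta_{i+1}\}$. These are weakenings of
$K^{1-\varepsilon}_{i+1}$ and $K^\varepsilon_{i+1}$. If $F$ is a
disjunction, apply \rl\lor{} to $L$ and $K^\varepsilon_{i+1}$. If $F$ is
existential, apply \rl\exists{} to $L$. This is permitted, as the
eigenvariable of $F^{1-\varepsilon}$ does not occur in
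$K^\varepsilon_i$. In both cases a contraction gives $K^\varepsilon_i$.
This stage has at most $i+2$ leaves, and $K^\varepsilon_0=K$. \qed
\end{proof}

Part (c) is a form of the two generalized rules which are added to the
calculus in \cite[Sect.~5]{BZ}, and which are said there to require
cuts. The rule for $\lor$ is in fact derivable without cuts. So is the
rule for $\exists$, if its premise is available with two different
eigenvariables.

Let $P$ be the set of eigenvariables of (\ttr) in $\delta$. Since
$\delta$ is cut-free, each formula in it is either a member of $P$ or
contains no member of $P$. We call formulas of the second kind
\emph{proper}.

\begin{defn}
Let $H$ be a line of $\delta$. Draw an arrow $X\to Y$ if $X$ is in the
antecedent of a component with succedent $Y$, and an arrow $X\to\emp$
if $X$ is in some antecedent or in $P$. A \emph{path} is a nonempty
chain of arrows whose inner vertices are in $P$. The line $H$ is
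\emph{cyclic} if there is a path from a member of $P$ to itself. The
\emph{targets} of $H$ are $\emp$ and its proper succedents.

For a succedent or target $X$, let $U(X)$ be the set of proper formulas
with a path to $X$. If $X$ is a target, let $T(X)=\{X,\emp\}$. If
$X\in P$, let $T(X)$ be the set of targets to which there is a path
from $X$. Finally, $H^\circ$ is the reduced hypersequent with the
components $U(\Delta)\seq\Delta$, for all targets~$\Delta$.
\end{defn}

Note that $H^\circ$ contains no member of $P$, and that it contains
$U(X)\times T(X)$.

\begin{lem}\label{step}
Let $H$ be an acyclic line of $\delta$ with $m$ components. Then
$H^\circ$ is derivable without cut and (\ttr) from the $H_i^\circ$,
where $H_i$ ranges over the acyclic premises of $H$. If $H$ is inferred
by \rl\exists{} with eigenvariable $a$, we also use a copy of
$H_1^\circ$ with a new variable $a'$ in place of $a$. The derivation has
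size $N^{O(1)}$. Unfolded, it has height $N^{O(1)}$ and $(m+1)^{O(m)}$
leaves.
\end{lem}

\begin{proof}
We go through the ways in which $H$ can be obtained. The sets $U$ and
$T$ always refer to $H$, and an arrow of a premise is \emph{new} if it
is not an arrow of $H$. In a logical inference every new arrow has an
end outside $P$, so the premises are acyclic.

(1) $H$ is an axiom $A\seq A$. Since $H$ is acyclic, $A$ is proper, and
$H^\circ$ is a weakening of $H$.

(2) $H$ is inferred by a weakening, a contraction or (\ttr). Only
(\ttr) has new arrows. A path $X\to p\to Y$ through its eigenvariable
can be replaced by an arrow $X\to Y$ of $H$. So $H_1$ is acyclic and
$H_1^\circ\subseteq H^\circ$.

(3) $H$ is inferred by a right logical rule or by \rl\neg. The active
succedent $X$ of $H$ is then a target. The active component of a
premise is $\Gamma,\Gamma_0\seq\Delta$. Here $\Gamma$ is part of the
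active antecedent of $H$, the set $\Gamma_0$ contains at most one
auxiliary formula, and $\Delta$ is proper or empty. A new arrow can
only be the last of a path. Hence
\[
H_i^\circ\subseteq H^\circ+(U(X)\cup\Gamma_0)\times\{\Delta,\emp\}.
\]
Lemma~\ref{derived}(a) gives $H^\circ\mid U(X),\Gamma_0\seq\Delta$.
Apply the same rule and contract. Eigenvariable conditions are
preserved, as all formulas of $H^\circ$ occur in $H$.

(4) $H$ is inferred by \rl\land, \rl\forall, \rl\lor{} or \rl\exists,
with principal formula $F$ and active succedent $X$. Then $H^\circ$
contains $\{F\}\times T(X)$. If $A_i$ is the auxiliary formula of $H_i$,
then $H_i^\circ\subseteq H^\circ+\{A_i\}\times T(X)$. For the first two
rules, apply the rule in each component with succedent in $T(X)$ and
contract. For the other two, use Lemma~\ref{derived}(c).

(5) $H$ is inferred by \rl\impl, with principal formula $A\impl B$ and
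active succedent $X$. Then
\[
H_1^\circ\subseteq H^\circ+U(X)\times\{A,\emp\},\qquad
H_2^\circ\subseteq H^\circ+\{B\}\times T(X).
\]
By Lemma~\ref{derived}(a) we have $H^\circ\mid U(X)\seq A$. Use a
weakening of this as the left premise of \rl\impl, once for each
$\Delta\in T(X)$, to replace the added $B$ by $A\impl B,U(X)$. These
formulas are in $U(\Delta)$, so contractions yield $H^\circ$.

(6) $H$ is inferred by (\cm). Each new arrow of $H_1$ has the form
$Y\to\Xi_1$, where $Y\to\Xi_2$ is an arrow of $H$. Suppose a path of
$H_1$ from a proper formula to a target uses new arrows. By looking at
the first of them we see that it starts in $U(\Xi_2)$. By looking at the
last we see that it ends in $T(\Xi_1)$. Together with the symmetric
argument this gives
\[
H_1^\circ\subseteq H^\circ+U(\Xi_2)\times T(\Xi_1),\qquad
H_2^\circ\subseteq H^\circ+U(\Xi_1)\times T(\Xi_2).
\]
If both premises are acyclic, Lemma~\ref{derived}(b) applies.

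Suppose instead that $H_1$, say, is cyclic. Follow the cycle from one
new arrow to the next, which may be the same one. This shows that
$\Xi_1\in P$ and that $H$ has a path from $\Xi_1$ to $\Xi_2$. Hence
$U(\Xi_1)\subseteq U(\Xi_2)$, and so $H_2^\circ\subseteq H^\circ$.
Moreover $H_2$ is acyclic, for otherwise $\Xi_2\in P$ and $H$ would also
have a path from $\Xi_2$ to $\Xi_1$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{upper}]
Choose a new variable $a'$ for each eigenvariable $a$ of \rl\exists{}
in $\delta$. There are at most $2^e$ substitutions $\sigma$ which send
each such $a$ to $a$ or $a'$, and each is injective on the variables of
$\delta$. Going through the acyclic lines $H$ of $\delta$ in order, we
derive all the $H^\circ\sigma$ by Lemma~\ref{step}. At \rl\exists{} with
eigenvariable $a$, neither $a$ nor $a'$ occurs in $H^\circ\sigma$. The
two copies of the premise are provided by $\sigma$ and by the
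substitution which differs from it only at $a$. The total size is
$N^{O(1)}2^e$.

The line $H_0$ contains no member of $P$, so it is acyclic. Applying
Lemma~\ref{derived}(a) once for each of its components turns
$H_0^\circ$ into $H_0$ together with the empty sequent, up to
repetitions of formulas. Weakenings and a contraction give $H_0$.

Now unfold this derivation into a tree. Its height is $N^{O(1)}$. If the
lines of $\delta$ have $m_1,m_2,\dots$ components, it has at most
$4^N\prod_j(m_j+1)^{O(m_j)}$ leaves. This is $2^{O(N\log N)}$, because
$\sum_j m_j\le N$. \qed
\end{proof}

\section{An Exponential Lower Bound}

The factor $2^e$ arose because one of two witnesses has to be kept, and
we cannot tell in advance which. We now show that this is unavoidable.
Let $o$ be a constant, $f$ a binary function symbol, and $C,Y,Z$
predicate symbols. Put
\begin{align*}
M(u,z,x)&=Y(u,z,x)\lor Z(u,x)\lor C(f(u,x)),\\
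F(u)&=\forall z\exists x\,M(u,z,x),\\
D(u)&=\forall z\exists x\,Y(u,z,x)\lor\exists x\,Z(u,x),\\
E&=\exists u\,(F(u)\impl D(u)),\\
B_1(u)&=\forall x\,\neg C(f(u,x)),\\
B_{j+1}(u)&=\forall x\,\bigl(\neg C(f(u,x))\lor B_j(f(u,x))\bigr).
\end{align*}

\begin{thm}\label{lower}
For $k\ge1$, the sequent $B_k(o)\seq E$ has a tree-like cut-free
\HIF-derivation of size $O(k)$ with exactly $k$ applications of
\rl\exists. Every \HIFs-derivation of it in which all cut formulas are
quantifier-free has at least $2^k$ lines.
\end{thm}

\begin{proof}
(1) \emph{The short derivation.} We derive $B_j(u)\seq E$ for any term
$u$, by induction on $j$. Let $a,c,p$ be new and $t=f(u,a)$. Splitting
$\neg C(t),C(t)\seq\emp$ and weakening gives
$\neg C(t)\seq E\mid C(t)\seq\emp$. If $j>1$, combine this by \rl\lor{}
with $B_{j-1}(t)\seq E$. Then \rl\forall{} and a weakening give
\[
B_j(u)\seq E\mid C(t)\seq p.
\]
By (\cm) on two axioms we have $A\seq p\mid p\seq A$, for $A=Y(u,c,a)$
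and for $A=Z(u,a)$. Weakenings and two applications of \rl\lor{} yield
\[
B_j(u)\seq E\mid M(u,c,a)\seq p\mid p\seq Y(u,c,a)\mid p\seq Z(u,a).
\]
Apply \rr\exists{} twice, then \rl\exists{} on $a$, then \rl\forall, and
then \rr\forall{} on $c$. Two applications of \rr\lor{} and a
contraction give
\[
B_j(u)\seq E\mid F(u)\seq p\mid p\seq D(u).
\]
Now (\ttr), \rr\impl, \rr\exists, a weakening and a contraction give
$B_j(u)\seq E$. Each stage adds a constant to the size and uses
\rl\exists{} once.

(2) \emph{Counting instances.} Let $\delta$ be an \HIFs-derivation of
$B_k(o)\seq E$ with only quantifier-free cuts. Let $W$ be the set of
terms $t$ such that $\neg C(t)$ is the auxiliary formula of an
application of \rl\forall{} in $\delta$. It suffices to show
$|W|\ge2^k$, so assume $|W|<2^k$.

Consider the tree of depth $k$ with root $o$ in which the children of a
node $u$ are the terms $f(u,s)$, for all terms $s$. Call a node of depth
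$i$ \emph{light} if its subtree has fewer than $2^{k-i}$ leaves in $W$.
The root is light, and no light leaf is in $W$. A light inner node $u$
has at most one child $f(u,s)$ which is not light. If there is such a
child, put $h(u)=s$. In all other cases $h(u)$ is undefined.

(3) \emph{Values.} We use the truth values $0<1<2<\dots<\omega<\top$,
which can be identified with a closed subset of $[0,1]$. The domain
consists of all terms, and each term denotes itself. Give distinct terms
$u$ distinct positive multiples $\ell(u)$ of 3. A \emph{state} is a
finite set of atoms of the forms $Y(u,c,h(u))$ and $Z(u,h(u))$, where
$c$ is any term. We call its members \emph{raised}. In a given state:
\begin{itemize}
\item $Y(u,c,s)$ and $Z(u,s)$ have value $\ell(u)+1$ if they are raised,
and $\ell(u)$ otherwise;
\item $C(f(u,s))$ has value $0$ if $s=h(u)$, and $\ell(u)+2$ otherwise;
\item all other atoms have value $0$.
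\end{itemize}
Compound formulas are evaluated as usual, with one exception: $B_j(u)$
is given the value $\top$ if $u$ is a light node of depth $k-j$, and $0$
otherwise.

By the subformula property, the only formulas with quantifiers in the
antecedents of $\delta$ are of the forms
\[
B_j(u),\quad \neg C(u)\lor B_j(u),\quad F(u),\quad \exists x\,M(u,c,x).
\]
Their values do not depend on the state. The first two have value $0$
or $\top$, and the last two have value $\ell(u)+2$. The formulas with
quantifiers in succedents are as follows.
\begin{itemize}
\item $E$ has value $\omega$.
\item $\forall z\exists x\,Y(u,z,x)$ has value $\ell(u)$, since states
are finite.
\item $\exists x\,Y(u,c,x)$ has value $\ell(u)+1$ if $Y(u,c,h(u))$ is
raised, and $\ell(u)$ otherwise.
\item $\exists x\,Z(u,x)$, $D(u)$ and $F(u)\impl D(u)$ have value
$\ell(u)+1$ if $Z(u,h(u))$ is raised, and $\ell(u)$ otherwise.
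\end{itemize}
The end-sequent fails in the empty state, and no axiom fails in any
state. So we obtain a contradiction once we show the following: if the
conclusion of an inference of $\delta$ fails in some state, then one of
its premises fails in some state.

(4) \emph{Rules without eigenvariables.} These are sound for each fixed
state. Only \rl\forall{} with principal formula $B_j(u)$ needs checking.
If the conclusion fails, then $B_j(u)$ has value $\top$, so $u$ is a
light node of depth $k-j$. Let $s$ be the instantiating term. If
$s=h(u)$, then $\neg C(f(u,s))$ has value $\top$. Otherwise $f(u,s)$ is
light. This excludes $j=1$, where we would have $f(u,s)\in W$. So $j>1$,
and $B_{j-1}(f(u,s))$ has value $\top$. In both cases the premise fails.

(5) \emph{Rules with an eigenvariable $a$.} First remove from the state
all atoms containing $a$. The quantifier-free formulas of the conclusion
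do not contain $a$, so they keep their values. Hence all its antecedent
formulas keep their values, and no succedent increases. The conclusion
therefore still fails.

For \rr\forall, the principal formula is $\forall z\exists x\,Y(u,z,x)$.
The auxiliary formula $\exists x\,Y(u,a,x)$ now has the same value
$\ell(u)$, so the premise fails.

For \rl\exists, the principal formula is $\exists x\,M(u,c,x)$. Let
$\Delta$ be the active succedent, whose value is less than $\ell(u)+2$.
If $a\ne h(u)$, then $M(u,c,a)$ has value $\ell(u)+2$ and the premise
fails. Suppose $a=h(u)$. Then no atom with first argument $u$ is raised
any longer. So no formula in the conclusion has value $\ell(u)+1$, and
$\Delta$ has value at most $\ell(u)$. Raise $Z(u,a)$ if $\Delta$ is
$\exists x\,Y(u,c,x)$, and raise $Y(u,c,a)$ otherwise. This does not
affect $\Delta$, and gives $M(u,c,a)$ the value $\ell(u)+1$. The only
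formulas of the conclusion which change are succedents passing from
$\ell(u)$ to $\ell(u)+1$. Their antecedents have values at least
$\ell(u)+2$, so these components still fail. Hence the premise fails in
the new state. \qed
\end{proof}

\begin{cor}
The worst-case cost of eliminating (\ttr) from cut-free
\HIF-derivations of size at most $N$, without introducing cuts, is
$2^{\Theta(N)}$. The base 2 in the bound $N^{O(1)}2^e$ is optimal.
\end{cor}

\section{Elimination in the Presence of Cuts}

\begin{thm}\label{cuts}
Every tree-like \HIF-derivation with $n$ symbols can be transformed into
an \HIFs-derivation of the same hypersequent which has size $n^{O(1)}$
and contains $n^{O(1)}$ distinct subformulas. The new derivation may be
taken to be tree-like.
\end{thm}

The eigenvariables of (\ttr) may now occur anywhere inside cut formulas.
We shall interpret them by new truth values, placed in the gaps between
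the old ones. Filling gaps is the idea behind algebraic densification
\cite{BT}. Here the enlarged chain must be described by formulas, and
its description may grow only by one coordinate with each application
of (\ttr).

Let $\delta$ be the given derivation. By renaming, we may assume that
each eigenvariable belongs to one inference and occurs only above it.
Let $L$ be the language of $\delta$ without the eigenvariables of
(\ttr). Define $\top$ and $\bot$ from a further propositional variable,
which we add to $L$, and treat $\neg A$ as $A\impl\bot$. We build a
single \HIFs-derivation. To \emph{derive} a formula means to add it at
the cost of polynomially many lines of polynomial size. All formulas we
use will have polynomially many distinct subformulas.

Say that a formula \emph{holds} in an interpretation if its value is
$1$. If $\psi$ holds in every interpretation in which $\varphi$ holds,
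then $\varphi\impl\psi$ is valid \cite[Sect.~2.1]{BPZ}, and hence
provable in \HIFs. Substituting formulas for atoms does not change the
size of a derivation. So a fixed semantic argument about a bounded
number of formulas, treated as atoms, has a derivation of constant size.
The same is true under an assumption or beside a side disjunct. We give
our arguments in this semantic form. Long conjunctions, disjunctions and
quantifier blocks are handled one member at a time. For example, ``if
$x_i>y_i$ then $\chi$ holds'' stands for $(x_i\impl y_i)\lor\chi$, and
these formulas combine to $\bigwedge_i(x_i\impl y_i)\lor\chi$.

\begin{defn}
A \emph{$d$-vector} is a tuple $x=(x_0,\dots,x_d)$ of $L$-formulas. We
write $\overline w$ for the constant vector $(w,\dots,w)$. The
operations $\land,\lor,\forall,\exists$ act on vectors coordinatewise,
and
\[
(x\preceq y)=\bigwedge_{i\le d}(x_i\impl y_i),\qquad
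(x\Rightarrow y)=y\lor\overline{(x\preceq y)}.
\]
A formula $w$ \emph{avoids} $x$ if $(w\impl x_0)\lor(x_d\impl w)$ has
been derived. The vector $x$ is \emph{thin} if all $x_i\impl x_{i+1}$
have been derived, and $Q(\mathbf b)$ avoids $x$ for every predicate
symbol or propositional variable $Q$ of $L$, with new
variables~$\mathbf b$.
\end{defn}

\begin{lem}\label{chain}
Constant vectors are thin, and the five operations preserve thinness.
Every $L$-formula avoids every thin vector. For thin $d$-vectors one can
derive that $\preceq$ is a preorder with bounds $\overline\bot$ and
$\overline\top$, that $\land,\forall$ are meets and $\lor,\exists$ are
joins, and
\[
\begin{array}{c@{\qquad}c}
(x\preceq y)\lor(y\preceq x), &
(x\preceq y)\impl(\overline\top\preceq(x\Rightarrow y)),\\[.5ex]
y\preceq(x\Rightarrow y), &
(x\preceq y)\lor((x\Rightarrow y)\preceq y).
\end{array}
\]
\end{lem}

\begin{proof}
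Constant vectors are thin by linearity, and the coordinatewise
operations keep the coordinates in increasing order. Suppose a value
lies strictly between the infimum of the first and the infimum of the
last coordinates of a family of vectors. Then it lies strictly between
the first and last coordinate of some member. The same is true for
suprema. This proves the first claim, since $x\Rightarrow y$ is a join
of $y$ with a constant vector.

The values outside the open interval $(x_0,x_d)$ form a closed set which
contains $0$ and $1$. So the second claim follows by induction on the
formula, treating each distinct subformula once.

The statements on bounds, meets and joins are checked coordinatewise.
Suppose $x_i>y_i$ and $y_j>x_j$, say with $i\le j$. Then
$y_0\le y_i<x_i\le x_j<y_j\le y_d$, although $x_i$ avoids $y$. This
gives $(x\preceq y)\lor(y\preceq x)$. Since $y_i$ avoids $x$, we also
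have
\begin{equation}\label{floor}
\text{if $x_i>y_i$, then $x_0>y_0$ or $y_i=y_0$.}
\end{equation}
In either case the value of $x\preceq y$ is at most $y_0$, so that
$(x\Rightarrow y)\preceq y$ holds. The other two formulas follow
directly from the definition of $\Rightarrow$. \qed
\end{proof}

The next lemma makes room above a given vector $y$.

\begin{lem}\label{room}
Let $y$ be a thin $d$-vector. There are a map $z\mapsto z'$ from thin
$d$-vectors to thin $(d+1)$-vectors, and a thin $(d+1)$-vector $\pi$
with new free variables $\mathbf a$, for which one can derive:
\begin{enumerate}
\item[(a)] $(z'\preceq w')\leftrightarrow(z\preceq w)$; the map takes
$\overline v$ to $\overline v$ and commutes with the five operations, up
to coordinatewise equivalence.
\item[(b)] $\forall\mathbf a\,\bigl((x'\preceq\pi)\lor(\pi\preceq y')\bigr)
\impl(x\preceq y)$, for every thin $x$ not containing $\mathbf a$.
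\end{enumerate}
\end{lem}

\begin{proof}
Put $c=y_0$ and $t_i=(y_i\impl c)$, so that $t_{i+1}\le t_i$. Define
\[
z'_0=z_0,\qquad z'_i=z_{i-1}\lor(z_i\land t_i)\quad(1\le i\le d),\qquad
z'_{d+1}=z_d.
\]
Then $z'_i\le z_i\le z'_{i+1}$, and $z'$ has the same first and last
coordinates as $z$. So $z'$ is thin.

(a) By monotonicity, $z\preceq w$ implies $z'\preceq w'$. Conversely,
suppose $z_i>w_i$. We find a coordinate in which $z'$ exceeds $w'$. This
is immediate for $i=0$ and $i=d$, so let $0<i<d$. If $t_i>w_i$, then
$z'_i\ge z_i\land t_i>w_i\ge w'_i$. Otherwise $t_{i+1}\le w_i$, and
$w'_{i+1}=w_i<z_i\le z'_{i+1}$.

The map clearly preserves constant vectors, and it commutes with $\lor$
and $\exists$ by distributivity. Since $z'_i$ is equivalent to
$z_i\land(z_{i-1}\lor t_i)$, it also commutes with $\land$ and $\forall$.
(Quantified variables are taken not to occur free in $y$.) Commutation
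with $\Rightarrow$ follows from these facts.

(b) Let $\alpha$ range over the atoms $Q(\mathbf a_Q)$, one for each
predicate symbol or propositional variable $Q$ of $L$. Let $\mathbf a$
consist of all the new variables $\mathbf a_Q$. Put
\[
s(\mathbf a)=\bigwedge_\alpha\bigl((\alpha\impl c)\lor\alpha\bigr),
\qquad c^+=\forall\mathbf a\,s(\mathbf a),\qquad
m=s(\mathbf a)\land(c^+\impl c).
\]
A conjunct of $s(\mathbf a)$ has value $1$ if $\alpha\le c$, and the
value of $\alpha$ otherwise. Thus $c^+$ is the infimum of the atomic
values above $c$, and $s(\mathbf a)\le c$ only if $c=1$. Since the atoms
avoid $y$, each conjunct is at least $y_d$, and so $y_d\le c^+$. No atom
lies strictly between $c$ and $c^+$. Therefore
\[
\hat y=(y_0,\dots,y_d,c^+)\qquad\text{and}\qquad\pi=\hat y\lor\overline m
\]
are thin. If $c^+>c$, then $m\le c$ and $\pi$ agrees with $\hat y$. If
$c^+\le c$, then $m$ agrees with $s(\mathbf a)$.

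Suppose $\pi\preceq y'$ holds, so that $\hat y\preceq y'$ holds. By
induction on $i$ we get $y_i\le c$: if $y_{i-1}\le c<y_i$, then $t_i=c$
and $y'_i=c<\hat y_i$. It follows that $c^+\le y'_{d+1}=y_d\le c$. Hence
$s(\mathbf a)=m\le\pi_0\le y'_0=c$. So $c=1$, and $x\preceq y$ holds.

Suppose next that $x'\preceq\pi$ holds. If $c^+>c$, then
$x'\preceq\hat y$ holds, and we claim that $x\preceq y$ holds. For let
$x_i>y_i$. By (\ref{floor}), either $x'_0=x_0>\hat y_0$, or $t_i=1$ and
$x'_i=x_i>\hat y_i$. Both are impossible. If instead $c^+\le c$, we have
$x_d=x'_{d+1}\le c^+\lor m\le s(\mathbf a)$.

We have shown that $(x'\preceq\pi)\lor(\pi\preceq y')$ implies
\[
(x\preceq y)\lor\bigl((c^+\impl c)\land(x_d\impl s(\mathbf a))\bigr).
\]
Now generalize on $\mathbf a$. The second disjunct then gives
$x_d\le c^+\le c=y_0$, and so it too implies $x\preceq y$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{cuts}]
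Consider a line $H$ of $\delta$ with $d$ applications of (\ttr) below
it. We assign to $H$ a map $\tau$ from the eigenvariables of these
applications to thin $d$-vectors. It extends to formulas
$A\mapsto A^\tau$ by sending each $L$-atom $\alpha$ to $\overline\alpha$
and using the five operations. Let $H^\tau$ be the disjunction, over the
components $\Gamma\seq\Delta$ of $H$, of the formulas
$(\bigwedge\Gamma)^\tau\preceq\Delta^\tau$. The empty antecedent is read
as $\top$ and the empty succedent as $\bot$.

The maps are defined from the root upwards. At the root $\tau$ is empty,
and it changes only at (\ttr). Let $G\mid\Phi,\Psi\seq\Sigma$ be the
conclusion of (\ttr), with eigenvariable $p$ and map $\tau$. Apply
Lemma~\ref{room} to $y=\Sigma^\tau$. The premise receives the map $\rho$
with $\rho(p)=\pi$, and $\rho(q)=\tau(q)'$ for the other variables $q$.
Each such step adds polynomially many distinct subformulas, and there
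are at most $n$ steps. We now derive $H^\tau$ for every line, from the
axioms downwards.

(1) \emph{Axioms and rules other than (\ttr).} By Lemma~\ref{chain},
``$x\preceq y$ holds'' is a total preorder on thin vectors, and the
operations have their G\"odel meanings in it. This is all that the
soundness of these rules requires. Once each context has been collected
into one conjunction, and the side hypersequent into one disjunction,
the soundness argument mentions a bounded number of vectors. So it
yields a derivation of the translated conclusion from the translated
premises. At \rr\forall{} and \rl\exists{} we generalize on the
eigenvariable. It does not occur in the values of $\tau$, whose free
variables either are new or occur in the conclusions of applications of
(\ttr) further down.

(2) \emph{The rule (\ttr).} Put $x=(\bigwedge(\Phi,\Psi))^\tau$. By
Lemma~\ref{room}(a) and induction on $A$, the vector $A^\rho$ is
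equivalent to $(A^\tau)'$ for each formula $A$ not containing $p$.
Hence $G^\rho$ is equivalent to $G^\tau$. The translation of
$\Phi\seq p$ implies $x'\preceq\pi$. By totality, the translation of
$p,\Psi\seq\Sigma$ implies $(\pi\preceq y')\lor(x\preceq y)$. So the
translated premise gives
\[
G^\tau\lor(x\preceq y)\lor(x'\preceq\pi)\lor(\pi\preceq y').
\]
The variables $\mathbf a$ occur only in $\pi$. Generalize on them and
apply Lemma~\ref{room}(b). The result $G^\tau\lor(x\preceq y)$ is the
translated conclusion.

At the root $d=0$, and by induction the only coordinate of $A^\tau$ is
equivalent to $A$. We have thus derived the disjunction of the
implications $\bigwedge\Gamma\impl\Delta$ which correspond to the
components of the end-hypersequent. The hypersequent itself follows by
cuts, using $A\lor B\seq A\mid A\lor B\seq B$. Finally, the derivation
can be made tree-like as explained in Section~2. \qed
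\end{proof}

The formulas in this proof are small when common subformulas are shared,
but they may be exponentially long when written out. Avoiding this would
settle an open problem of classical proof complexity. The reason is that
(\ttr) can play the part of the extension rule of Cook and Reckhow
\cite{CR}.

\begin{prop}
Suppose that every tree-like quantifier-free \HIF-derivation with $n$
symbols can be replaced by an \HIFs-derivation with $n^{O(1)}$ symbols.
Then every classical tautology with an extended Frege proof of $n$
symbols has a Frege proof of $n^{O(1)}$ symbols.
\end{prop}

\begin{proof}
All bounds in this proof refer to symbols. Let $A$ be the tautology,
with variables $q_1,q_2,\dots$ Give each extension variable a companion
for its negation. We then obtain a polynomial Frege proof of $A$ from
hypotheses $e_j\leftrightarrow A_j$, $j\le r$, where $A_j$ is built with
$\land$ and $\lor$ from $e_1,\dots,e_{j-1}$ and literals in the $q_i$.

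Let $t,p_1,\dots,p_r$ be new variables. For a formula $B$, let
$\tilde B$ result from replacing $q_i$ by $\neg\neg q_i$ and $e_j$ by
$p_j$. Let $B^t$ result from replacing $q_i$ by $t\lor\neg\neg q_i$,
$e_j$ by $t\lor(t\impl p_j)$, and each negation by ${}\cdot{}\impl t$.
The formulas $B^t$ take only the values $t$ and $1$, on which the
connectives behave classically. So the Frege proof translates line by
line into an \HIFs-derivation of $A^t$ from the
$(e_j\leftrightarrow A_j)^t$. By induction on $A$, the formula $A^t$ is
equivalent to $t\lor\tilde A$.

Put $X_j=(t\impl\tilde A_j)$. By induction on $A_j$, if $t>0$ then
$A_j^t$ has the value of $t\lor X_j$. Moreover, $X_j$ is either $1$ or
less than $t$. Therefore, if $t\land X_j<p_j<t\lor X_j$, then $p_j\ge t$
exactly when $X_j=1$. For $t>0$ this means that
$(e_j\leftrightarrow A_j)^t$ holds. We obtain a polynomial
\HIFs-derivation, which we make tree-like, of
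\[
(\seq\tilde A)\mid(\seq t)\mid(t\seq)\mid
\bigl[\,t\lor X_j\seq p_j\mid p_j\seq t\land X_j\,\bigr]_{j\le r}.
\]
Applying (\ttr) to $p_r$ produces the component
$t\lor X_r\seq t\land X_r$. This holds only if $t=1$, so cuts absorb it
into $\seq t$. Do the same for $p_{r-1},\dots,p_1$. A last application
of (\ttr), to $t$, leaves $\seq\tilde A$ and the empty sequent, which is
removed by weakening and contraction.

By hypothesis, $\seq\tilde A$ now has a polynomial \HIFs-derivation.
Delete its quantifiers and terms, and read its lines as formulas. Every
inference is then classically sound, and we obtain a polynomial Frege
proof of $\tilde A$, and hence of $A$. \qed
\end{proof}

\end{document}
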